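# Free mutual information and orbital free entropy: the general inequality, and why equality stops at two projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamdi proved that $i^*=-\chi_{\rm orb}$ for two projections. We prove that $i^*\le-\chi_{\rm orb}$ for arbitrary finitely generated subalgebras. We also determine which tuples of Connes-embeddable algebras satisfy equality in every relative position. Apart from scalar algebras, the only one is $(\mathbb C^2,\mathbb C^2)$. In every other case the difference can be arbitrarily large while both quantities are finite. The same construction separates Voiculescu's free entropies $\chi$ and $\chi^*$, with both finite, for two self-adjoint variables.

## 1. Introduction

A *position* $\sigma$ of tracial von Neumann algebras $A_1,\dots,A_n$ is a family of unital trace-preserving embeddings into one tracial von Neumann algebra. It is *embeddable* if the algebra $W^*(\sigma)$ that they generate is Connes-embeddable. Two quantities measure how far $\sigma$ is from being free: Voiculescu's free mutual information $i^*(\sigma)$ [V3], and the negative of the orbital free entropy $\chi_{\rm orb}(\sigma)$ [HMU, U1]. They were conjectured to agree [HU, IU].

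**Previous results.**

* For two projections of trace $1/2$, the identity $i^*=-\chi_{\rm orb}$ is due to Collins and Kemp [CK] under an extra assumption, and to Izumi and Ueda [IU] in general.
* For two projections of arbitrary traces, Hamdi proved it under an $L^3$-density hypothesis [H1], and then without any hypothesis [H2].
* In March 2026, Ueda [U3] recorded that the problem had been solved only for two projections. I know of no earlier general inequality between the two quantities, and no example in which they are finite and different.
* For free entropy, $\chi=\chi^*$ in one variable [V2], and $\chi\le\chi^*$ always [BCG, JP]. OpenAI [O] recently constructed a tuple with $-\infty<\chi\le\chi^*-\frac12$, using a large number of variables. Jekel's version [J] needs about $5.5\times10^{15}$ variables.

**New results.**

**Theorem A.** *Every position $\sigma$ of finitely generated tracial von Neumann algebras satisfies*
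$$i^*(\sigma)\le-\chi_{\rm orb}(\sigma).$$

**Theorem B.** *Let $n\ge2$, and let $A_1,\dots,A_n\neq\mathbb C$ be finitely generated Connes-embeddable tracial von Neumann algebras. Exclude the case $n=2$, $\dim A_1=\dim A_2=2$. Then for every $L>0$ there is a position $\sigma$ with*
$$i^*(\sigma)+L\le-\chi_{\rm orb}(\sigma)<\infty .$$

For example, Theorem B applies to three nontrivial projections with any prescribed traces. The excluded case is Hamdi's theorem [H2], so we obtain a complete classification.

**Corollary.** *For $n\ge2$ finitely generated Connes-embeddable algebras $A_j\ne\mathbb C$, the identity $i^*=-\chi_{\rm orb}$ holds in every position if and only if $n=2$ and $A_1\cong A_2\cong\mathbb C^2$ as algebras. This remains true if only positions with finite $\chi_{\rm orb}$ are considered.*

In particular, the two quantities are not proportional, which answers the unification problem as stated in [U3].

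**Theorem C.** *For every $n\ge2$ and $L>0$ there is a bounded self-adjoint $n$-tuple $X$ with*
$$-\infty<\chi(X)\le\chi^*(X)-L<\infty.$$

The range $n\geq 2$ is optimal.

**Method and credit.** Theorem A adapts the argument of Jekel and Pi [JP] to the unitary group.

For Theorems B and C we perturb a finite-dimensional position by three semicircular elements that are sparse with respect to hidden projections. The hidden projections are themselves recorded at a much smaller amplitude. This forces all microstates to be sparse. Once the noise exceeds that amplitude, however, noncommutative polynomials can no longer exploit the sparsity.

Hidden block structure and cumulant estimates for Fisher information are also the ingredients of [O], as presented in [J]. Our sparse model is suggested by the hard phase of the stochastic block model [DKMZ]. The main tool, Lemma 3.2, is related to the cumulant expansion of [O, J]. It is operator-valued and allows nonlinear perturbations.

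## 2. The inequality and some preliminaries

We write $\|\cdot\|$ for the operator norm, $\operatorname{tr}$ for the normalized matrix trace, and $E_{\mathcal B}$ for the trace-preserving conditional expectation onto $\mathcal B$.

### 2.1 Definitions

On the algebraic free product of the $A_j$, let $\delta_j$ be the derivation with $\delta_ja=a\otimes1-1\otimes a$ on $A_j$ and $\delta_j=0$ on the other algebras. The *liberation gradients* $\xi_j\in L^2(W^*(\sigma))$ are defined by
$$\tau(\xi_jf)=(\tau\otimes\tau)(\delta_jf).$$
By Kaplansky density it suffices to test polynomials $f$ in generators. Put $\varphi^*(\sigma)=\sum_j\|\xi_j\|_2^2$, or $+\infty$ if some $\xi_j$ does not exist.

Let $U_1(t),\dots,U_n(t)$ be free unitary Brownian motions, free from each other and from $W^*(\sigma)$. Let $\sigma_t$ be the position $(U_j(t)A_jU_j(t)^*)_j$. Then $(\sigma_t)_{t'}$ has the law of $\sigma_{t+t'}$, and
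$$i^*(\sigma)=\frac12\int_0^\infty\varphi^*(\sigma_t)\,dt .$$
For $t>0$ the algebras in $\sigma_t$ are algebraically free, as required in [V3]. We write $\xi(t)$ for the gradients of $\sigma_t$, and $E_t$ for the conditional expectation onto $W^*(\sigma_t)$.

Choose finite self-adjoint generating tuples of the $A_j$, and a number $R$ exceeding their norms. Then
$$\chi_{\rm orb}(\sigma)=\inf_{\mathcal O}\limsup_{N\to\infty}\frac1{N^2}\log\sup_{\mathbf a}\operatorname{Haar}\{W\in U(N)^n:\operatorname{law}(W_j\mathbf a_jW_j^*)_j\in\mathcal O\}.$$
Here $\mathcal O$ runs over neighbourhoods of the joint law of the generators, and the $\mathbf a_j$ are tuples of self-adjoint matrices of norm at most $R$. We use three facts from [U1, Propositions 2.3–2.4, Lemma 2.5, Theorem 2.6]:

* The value does not depend on the generators or on $R$.
* It does not decrease on passing to subalgebras.
* For finite-dimensional $A_j$, the supremum may be replaced by any fixed sequences of matrix approximations of the separate generating tuples, with no larger norms.

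### 2.2 Proof of Theorem A

Give $U(N)$ the bi-invariant metric $N^2\operatorname{tr}(x^*y)$. Let $(h_\alpha)$ be a corresponding orthonormal basis of the self-adjoint matrices, so that $\sum_\alpha h_\alpha xh_\alpha=\operatorname{tr}(x)1$. Let $D_{j\alpha}$ be differentiation along $W_j\mapsto e^{ish_\alpha}W_j$.

For a smooth positive probability density $g$ on $U(N)^n$, put
$$\zeta_j=-i\sum_\alpha(D_{j\alpha}\log g)h_\alpha,\qquad I(g)=\int|\nabla\log g|^2g .$$
Then $\sum_j\mathbb E\|\zeta_j\|_2^2=N^{-2}I(g)$. Integration by parts gives, for smooth matrix-valued $F$,
$$\mathbb E\operatorname{tr}(\zeta_jF)=i\sum_\alpha\mathbb E\operatorname{tr}(h_\alpha D_{j\alpha}F).\tag{2.1}$$
For a polynomial $f$ evaluated at $(W_j\mathbf a_jW_j^*)_j$, this reads
$$\mathbb E\operatorname{tr}(\zeta_jf)=\mathbb E(\operatorname{tr}\otimes\operatorname{tr})(\delta_jf).\tag{2.2}$$

Assume $\chi_{\rm orb}(\sigma)>-\infty$. By a diagonal argument, choose a sequence of sizes $N\to\infty$, neighbourhoods shrinking to the law of $\sigma$, and tuples $\mathbf a$, such that the corresponding sets $\Gamma_N\subset U(N)^n$ satisfy
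$$N^{-2}\log\operatorname{Haar}(\Gamma_N)\to\chi_{\rm orb}(\sigma).$$
Let $W$ be uniform on $\Gamma_N$. Let $\mathsf U_j(t)$ be independent Brownian motions on $U(N)$, independent of $W$, and let $g_{N,t}$ be the density of $(\mathsf U_j(t)W_j)_j$. The entropy $\int g_{N,t}\log g_{N,t}$ is nonnegative and has derivative $-\frac12I(g_{N,t})$. Hence
$$\frac12\int_0^\infty I(g_{N,t})\,dt\le-\log\operatorname{Haar}(\Gamma_N).\tag{2.3}$$

Fix $t>0$. By Biane's limit theorem and asymptotic freeness [B, V1], the law of the matrices $\mathsf U_j(t)W_j\mathbf a_jW_j^*\mathsf U_j(t)^*$ converges in probability to that of $\sigma_t$. So (2.2), Cauchy–Schwarz and bounded convergence give
$$\Big|\sum_j(\tau\otimes\tau)(\delta_jf_j)\Big|^2\le\Big(\liminf_N N^{-2}I(g_{N,t})\Big)\sum_j\|f_j\|_2^2$$
in the position $\sigma_t$, whenever the lower limit is finite. By the Riesz representation theorem, $\varphi^*(\sigma_t)\le\liminf_N N^{-2}I(g_{N,t})$. Fatou's lemma and (2.3) finish the proof. ∎

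### 2.3 Three lemmas

**Lemma 2.1.** *If $\sigma$ is embeddable and $t>0$, then the $\xi_j(t)$ exist and*
$$\chi_{\rm orb}(\sigma_t)\ge-\frac n2\Big(\log2+\frac{\pi^2}t\Big),\qquad \big\|\xi_j(t)-t^{-1}E_t(U_j(t)-1)\big\|_2\le1 .$$

*Proof.* The group $U(N)$ has dimension $N^2$, diameter $\pi N$ and nonnegative Ricci curvature. The Li–Yau inequalities [LY], used similarly in [U2], give for the density $\mathsf p_t$ of $\mathsf U_j(t)$
$$|\nabla\log\mathsf p_t|^2-2\partial_t\log\mathsf p_t\le N^2/t,\qquad \mathsf p_t(x)\le2^{N^2/2}e^{\pi^2N^2/(2t)}\,\mathsf p_{2t}(y).$$
Integrating, we get $I(\mathsf p_t)\le N^2/t$ and $\sup\mathsf p_t\le2^{N^2/2}e^{\pi^2N^2/(2t)}$.

Choose matrices $\mathbf a$ converging jointly in law to $\sigma$. Then $(\mathsf U_j(t)\mathbf a_j\mathsf U_j(t)^*)_j$ converges in law, in probability, to $\sigma_t$. The bound on $\sup\mathsf p_t$ now gives the first inequality.

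Next take $g=\mathsf p_t^{\otimes n}$. We have $\zeta_j^*=-\zeta_j$ and $\mathbb E\,\mathsf U_j(t)=e^{-t/2}$. So (2.1) gives $\mathbb E\operatorname{tr}(\zeta_j^*(\mathsf U_j-1))=e^{-t/2}$, and
$$\mathbb E\|t\zeta_j-(\mathsf U_j-1)\|_2^2\le t-2te^{-t/2}+2(1-e^{-t/2})\le t^2 .$$
Passing to the limit in (2.2) yields
$$|(\tau\otimes\tau)(\delta_jf)-t^{-1}\tau((U_j-1)f)|\le\|f\|_2,$$
which proves the remaining assertions. ∎

For a finite-dimensional algebra $B$, let $\operatorname{Av}_B(x)=\int_{U(B)}uxu^*\,du$.

**Lemma 2.2.** *Liberation gradients satisfy $\sum_j\xi_j=0$. If $A_j$ is finite-dimensional, then $\operatorname{Av}_{A_j}\xi_j=0$.*

*Proof.* The first claim follows from $\sum_j\delta_jf=f\otimes1-1\otimes f$.

The bilinear form $\Psi(x,y)=\int_{U(A_j)}\tau(ux)\tau(yu^*)\,du$ is symmetric, and $\Psi(xa,y)=\Psi(x,ay)$ for $a\in A_j$. In particular $\Psi(\delta_jf)=0$. The Leibniz rule gives
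$$\tau(\xi_j\operatorname{Av}_{A_j}f)=\Psi(1,f)-\Psi(f,1)+\Psi(\delta_jf)=0 .\qquad∎$$

**Lemma 2.3.** *Let $B_j\subset A_j$ be finite-dimensional unital subalgebras of finitely generated embeddable algebras. Every embeddable position $\sigma$ of $(B_j)$ extends to a position $\hat\sigma$ of $(A_j)$ such that, for $t>0$,*
$$i^*(\hat\sigma_t)=i^*(\sigma_t),\qquad-\infty<\chi_{\rm orb}(\hat\sigma_t)\le\chi_{\rm orb}(\sigma_t).$$

*Proof.* Attach the $A_j$ to $W^*(\sigma)$ successively, by free products with amalgamation over $B_j$. Amalgamation over finite-dimensional algebras preserves embeddability [BDJ]. Lemma 2.1 and monotonicity give the assertions about $\chi_{\rm orb}$.

Let $Q_l$ be generated by $W^*(\sigma)$, all the $U_j$, and the $A_j$ with $j\ne l$. Then $A_l$ is free from $Q_l$ over $B_l$. Since $U_l\in Q_l$, the algebra $U_lA_lU_l^*$ is free from $Q_l$ over $U_lB_lU_l^*$.

Enlarge the algebras of $\sigma_t$ to those of $\hat\sigma_t$ one at a time. At step $l$, the new polynomial algebra is spanned by the old one and by words $f_0a_1f_1\cdots a_mf_m$ with $m\ge1$. Here $a_i\in U_lA_lU_l^*$, the $f_i$ are old polynomials, and all factors except possibly $f_0,f_m$ are centred over $U_lB_lU_l^*$. Such a word $w$ is orthogonal to $L^2(Q_l)$.

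For $j\ne l$, every term of $\delta_jw$ has a tensor factor of this same form. Thus $\tau(\xi_jw)=0=(\tau\otimes\tau)(\delta_jw)$, and $\xi_j$ is unchanged. So is $\xi_l=-\sum_{j\ne l}\xi_j$. Hence $\varphi^*(\hat\sigma_t)=\varphi^*(\sigma_t)$ for all $t>0$. ∎

## 3. Stability of conditional expectations

Fix a finite-dimensional tracial algebra $\mathcal B$, and let $\kappa_m$ denote the $\mathcal B$-valued free cumulants [S1]. A *standard family* is a free family of semicircular elements of variance one, free from $\mathcal B$. Its only nonzero cumulants are $\kappa_2(S_ib,S_i)=\tau(b)$.

We consider sequences of finite families $y=(y_i)$, not necessarily self-adjoint, in tracial von Neumann algebras containing $\mathcal B$. The sequence index is suppressed. Let $y^\infty$ be a centred $\mathcal B$-valued semicircular family. Write
$$y\Rightarrow y^\infty$$
if the norms $\|y_i\|$ stay bounded and there are numbers $\eta\to0$ such that
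$$\|\kappa_m(y_{i_1}b_1,\dots,y_{i_{m-1}}b_{m-1},y_{i_m})-\kappa_m(y^\infty_{i_1}b_1,\dots,y^\infty_{i_{m-1}}b_{m-1},y^\infty_{i_m})\|\le\eta^m$$
for all $m\ge1$, all indices, and all contractions $b_i\in\mathcal B$. This convergence is preserved by fixed linear combinations with left and right coefficients in $\mathcal B$.

A *power series* means an expression $f=\sum_wc_ww$, where $c_w\in\mathbb C$ and $w=b_0x_{i_1}b_1\cdots x_{i_\ell}b_\ell$, with $\ell=|w|\ge1$ and contractions $b_i\in\mathcal B$. Put $\|f\|_R=\sum_w|c_w|R^{|w|}$.

**Lemma 3.1.** *Suppose $y\Rightarrow y^\infty$. Let $f$ be a sequence of tuples of power series, of fixed length, with $\|f\|_R\to0$ for every $R$. Then $(y,f(y))\Rightarrow(y^\infty,0)$.*

*Proof.* Consider a cumulant with $u$ entries from $y$, which we call bare letters, and $v\ge1$ entries from $f(y)$. Expand the latter into monomials, and fix a term whose monomials have total degree $\ell$.

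By the formula for cumulants with products as entries [S2], this term is a sum of nested cumulants $\kappa_\pi$. The sum runs over the noncrossing partitions $\pi$ of the $u+\ell$ letters that connect all $u+v$ entries. There are at most $4^{u+\ell}$ of them.

A block of size two contributes at most $C^2$, for a constant $C\ge1$. A block of any other size $m$ contributes at most $\eta^m$. Two bare letters cannot form a block, since they would be disconnected from the other entries. So at most $\ell$ bare letters lie in blocks of size two. For $1\le R\le1/\eta$ we obtain
$$\|\kappa_\pi\|\le C^{u+\ell}\eta^{(u-\ell)_+}\le C^{u+\ell}R^{\ell-u}.$$
After summing, the original cumulant is bounded by $(4C/R)^u\|f\|_{4CR}^v$. Now choose $R$ large, and then go far enough along the sequence. ∎

**Lemma 3.2.** *Suppose $(X_1,\dots,X_p,h)\Rightarrow(S_1,\dots,S_p,h^\infty)$, where $S$ is standard and has zero $\mathcal B$-valued covariance with $h^\infty$. Then*
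$$\sup\{|\tau(f(X)h)|:\ f\in\mathcal B\langle x_1,\dots,x_p\rangle,\ \|f(X)\|_2\le1\}\longrightarrow0 .$$

The point is that the degree of $f$ is unrestricted.

*Proof.* Constants in this proof depend only on $\mathcal B$, $p$ and the bound on $\|X_i\|$, unless marked otherwise. Write $E=E_{\mathcal B}$. Fix an orthonormal basis $(e_\alpha)$ of $L^2(\mathcal B)$. Let $|\cdot|_1$ be the $\ell^1$-norm of the coefficients of a polynomial in the basis $e_{\alpha_0}x_{i_1}e_{\alpha_1}\cdots x_{i_m}e_{\alpha_m}$.

For a monomial $f$, define
$$\Lambda_mf=\sum_{f=f_0x_{i_1}f_1\cdots x_{i_m}f_m}E[f_0(X)]\,x_{i_1}E[f_1(X)]\cdots x_{i_m}E[f_m(X)],$$
where the sum runs over all choices of $m$ letters of $f$. Extend linearly, and put $\Lambda_{-1}=0$. For an element $y$, define
$$\mathsf K_y(b_0x_{i_1}b_1\cdots x_{i_l}b_l)=b_0\,\kappa_{l+1}(X_{i_1}b_1,\dots,X_{i_l}b_l,y).$$
Sorting the moment–cumulant formula by the block containing $y$ gives the finite sum
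$$E[f(X)y]=\sum_{l\ge0}\mathsf K_y(\Lambda_lf).\tag{3.1}$$

In $\Lambda_m(fx_i)$, the last letter is either chosen or belongs to the last factor $f_m$. In the second case, apply (3.1) to that factor. The cumulant hypothesis then gives
$$\Lambda_m(fx_i)=(\Lambda_{m-1}f)x_i+\mathsf A_i\Lambda_{m+1}f+\sum_{l\ge0}\mathsf R_{i,l}\Lambda_{m+l}f.\tag{3.2}$$
Here $\mathsf A_i(wx_jb)=\mathbf 1_{i=j}\tau(b)w$ is the contribution of the standard covariance. The operator $\mathsf R_{i,l}$ applies the cumulant error to the final $l$ letters. Its $\ell^1$-operator norm is at most $(C\eta)^{l+1}$, independently of $m$.

If $g$ is homogeneous of positive degree, then $|g|_1=\sum_{i,\alpha}|\mathsf A_i(ge_\alpha^*)|_1$. Also $\Lambda_m(fb)=(\Lambda_mf)b$ for $b\in\mathcal B$. Applying (3.2) to $fe_\alpha^*$ therefore gives
$$|\Lambda_{m+1}f|_1\le\sum_{i,\alpha}|\Lambda_m(fe_\alpha^*x_i)|_1+C|\Lambda_{m-1}f|_1+\sum_{l\ge0}(C\eta)^{l+1}|\Lambda_{m+l}f|_1 .\tag{3.3}$$

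Fix $f$, and set
$$a_m=\sup_wC_1^{-|w|}|\Lambda_m(fw)|_1,$$
where $w$ runs over all products of $|w|\ge0$ factors of the form $e_\alpha^*x_i$. A monomial of degree $\ell$ has at most $2^\ell$ choices of letters. So we can fix $C_1$, independently of $f$, such that
$$\sup_ma_m<\infty,\qquad a_0\le C\|f(X)\|_2 .$$
The first bound may depend on $f$. The second uses $\|E[f(X)w(X)]\|_2\le\|f(X)\|_2\|w(X)\|$.

By (3.3), for some $C_2\ge1$ and with $a_{-1}=0$,
$$a_{m+1}\le C_2(a_m+a_{m-1})+\sum_{l\ge0}(C_2\eta)^{l+1}a_{m+l}.$$
Put $D=8C_2$ and $A=\sup_mD^{-m}a_m<\infty$. For $\eta$ small, independently of $f$, every $m\ge0$ satisfies
$$D^{-m-1}a_{m+1}\le A\Big(\frac14+D^{-2}\sum_{l\ge0}(C_2D\eta)^{l+1}\Big)\le\frac A2 .$$
Hence $A=a_0$, and $|\Lambda_mf|_1\le CD^m\|f(X)\|_2$ for all $m$. Finally, (3.1) with $y=h$ gives
$$|\tau(f(X)h)|\le\sum_{l\ge0}(C\eta)^{l+1}|\Lambda_lf|_1\le C'\eta\,\|f(X)\|_2 .\qquad∎$$

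## 4. The construction

### 4.1 A finite-dimensional base position

Every von Neumann algebra other than $\mathbb C$ contains $\mathbb C^2$ unitally. One of dimension at least three either contains $\mathbb C^3$ unitally or equals $M_2$. After reordering, the algebras in Theorem B therefore contain a tuple $(B_j)$ of one of the three types below, with some faithful traces $\tau_j$.

For each type we choose representations $\iota_j:B_j\to M_k$ that jointly generate $M_k$ and satisfy
$$(n-1)k^2-\sum_j\dim\iota_j(B_j)'+1\ge4.\tag{4.1}$$

1. **$(\mathbb C^2,\mathbb C^2,\mathbb C^2,\mathbb C,\dots,\mathbb C)$.** Take $k=3$ and the rank-one projections onto three linearly independent, pairwise nonorthogonal vectors. Their pairwise products span $M_3$. The number in (4.1) is $18-15+1=4$.

2. **$(\mathbb C^2,\mathbb C^3)$.** Take $k=5$. Represent $\mathbb C^3$ by the decomposition $\mathbb C^2\oplus\mathbb C^2\oplus\mathbb C$. Represent $\mathbb C^2$ by the projection onto $\{(x,Tx,\ell x)\}$, where $T=\operatorname{diag}(1,2)$ and $\ell x=x_1+x_2$. If a unitary $u_1\oplus u_2\oplus u_3$ preserves this subspace, then $u_1$ commutes with $T^*T$ and $\ell^*\ell$. So $u_1$, and hence the whole unitary, is scalar. The number is $25-13-9+1=4$.

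3. **$(\mathbb C^2,M_2)$.** Take $k=4$. Let $M_2$ act by scalar blocks on $\mathbb C^2\oplus\mathbb C^2$, and use the projection onto the graph of $e_{12}$. A unitary $u\oplus u$ preserving the graph commutes with $e_{12}$, so it is scalar. The number is $16-8-4+1=5$.

Choose $\theta>0$ so small that all $\tau_j'=(\tau_j-\theta\operatorname{tr}\circ\iota_j)/(1-\theta)$ are faithful tracial states. Put
$$\mathcal D=M_k\oplus\bigotimes_jB_j,\qquad\tau=\theta\operatorname{tr}\oplus(1-\theta)\bigotimes_j\tau_j' .$$
The diagonal embeddings $B_j\subset\mathcal D$ preserve traces. They generate $\mathcal D$, because they generate each summand, $k\ge3$, and the second summand has no matrix block larger than $M_2$. Let $z\in\mathcal D$ be the unit of $M_k$.

### 4.2 Hidden projections

Let $q\ge2$ be a power of two, to be fixed in Proposition 5.2. Put
$$\mathcal E=(M_k\otimes\mathbb C^q)\oplus\bigotimes_jB_j\supset\mathcal D,$$
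with the uniform trace on $\mathbb C^q$. Let $p_1,\dots,p_q$ be the minimal projections of $1\otimes\mathbb C^q$. They commute with $\mathcal D$ and sum to $z$. Put $Y=\sum_{u=1}^qu\,p_u$.

Let $\omega$ be the tensor product of the symmetric Sylvester–Hadamard matrix of order $q/2$ with $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. It is a symmetric $q\times q$ sign matrix with zero row sums and norm $\sqrt{2q}$. Define the mask
$$\Theta x=\sqrt2\sum_{\omega_{uv}=1}p_uxp_v .$$

Let $G$ and $G'$ be standard semicircular $n$-tuples. We work in the algebra $\mathcal M$ freely generated by $\mathcal E$, $G$, $G'$ and the Brownian motions $U_j$. Write $z\mathcal Mz=M_k\otimes\mathcal N$, so that $p_u,Y\in\mathcal N$.

### 4.3 Directions of deformation

The finite-dimensional algebra $\mathcal R=M_n(\mathcal D\otimes\mathcal D^{\rm op})$ acts on $\mathcal M^n$ and on $L^2(\mathcal M)^n$ by left and right multiplication. Give it the trace $\operatorname{Tr}=\operatorname{Tr}_n\otimes\tau\otimes\tau$, so that $\operatorname{Tr}1=n$.

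Suppose that $S_1,\dots,S_n$ are centred, $*$-free from each other and from $\mathcal D$, and have the same $2$-norm. Then freeness gives
$$\|QS\|_2^2=\|S_1\|_2^2\operatorname{Tr}(Q^*Q)\qquad(Q\in\mathcal R).\tag{4.2}$$
In particular, the action of $\mathcal R$ is faithful.

For $B=\bigoplus_\alpha M_{n_\alpha}$ with minimal central projections $z_\alpha$, the projection $\operatorname{Av}_B\in B\otimes B^{\rm op}$ has trace
$$\beta(B)=\sum_\alpha\tau(z_\alpha)^2/n_\alpha^2 .$$
Let $\Pi_0\in\mathcal R$ be the projection onto constant tuples, and put
$$\Pi_1=\operatorname{diag}(\operatorname{Av}_{B_j}),\qquad\Pi=1-(\Pi_0\vee\Pi_1).$$
The $B_j$ generate $\mathcal D$, so $\Pi_0\wedge\Pi_1=\Pi_0\operatorname{Av}_{\mathcal D}$. Thus
$$d:=\operatorname{Tr}\Pi=n-1-\sum_j\beta(B_j)+\beta(\mathcal D).\tag{4.3}$$

The same computation shows that the rank of $\Pi$ on $M_k^n$ is the number in (4.1). Since $\Pi$ commutes with the involution $x\mapsto x^*$, there are self-adjoint tuples $b^0,\dots,b^3\in M_k^n$ with
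$$\Pi b^l=b^l,\qquad\sum_j\operatorname{tr}(b^l_jb^{l'}_j)=\mathbf 1_{l=l'}.$$
Put $\psi_l(x)=\sum_j\operatorname{Av}_{\mathcal D}(b^l_jx_j)$. The map $P_lx=b^l\psi_l(x)$ belongs to $\mathcal R$ and is the orthogonal projection onto $b^lL^2(\mathcal N)$. The $P_l$ are mutually orthogonal, lie below $\Pi$, and commute with $\Theta$ and with the involution. Each is equivalent to $z\operatorname{Av}_{\mathcal D}$, so each has trace
$$\lambda:=\theta^2/k^2 .$$
Set $P=P_1+P_2+P_3$.

We need one covariance calculation. Let $S$ be standard over a finite-dimensional algebra $\mathcal B\supset\mathcal D$, and let $Q,Q'\in\mathcal R$ commute with the involution. Freeness gives
$$\tau\big((QS)_i\,b\,(Q'S)_j\,b'\big)=(\tau\otimes\tau)\big((b\otimes b')(Q'Q^*)_{ji}\big)\qquad(b,b'\in\mathcal B).$$
Consequently, if $(S,S')$ is standard, then
$$PS+(1-P)S'\ \text{ is standard and has zero covariance with }PS'.\tag{4.4}$$

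### 4.4 The position

For small $\varepsilon>0$, put
$$s=\varepsilon^3,\qquad\rho=\varepsilon^5,\qquad K=P\Theta G+\varepsilon PG'+\varepsilon\,b^0Y .$$
The tuple $K$ is self-adjoint, and $\Pi K=K$. Let $\sigma$ be the position
$$(e^{isK_j}B_je^{-isK_j})_j.$$
It lies in $\mathcal E*L(\mathbb F_{2n})$, so it is embeddable. The example will be $\sigma_{t_0}$, where $t_0=\rho^2$.

Throughout, we write
$$V_j=U_j(t)e^{isK_j},\qquad H_j=\frac{U_j(t)-1}{i\sqrt t},\qquad r=\frac{\sqrt t}{s}.$$
Thus $\sigma_t=(V_jB_jV_j^*)_j$.

## 5. The upper bound for $i^*$

### 5.1 Cumulants of the ingredients

We have $\|U_j(t)-1\|\le C\sqrt t$ [B]. The scalar free cumulants of $U_j(t)$ are $e^{-mt/2}(-mt)^{m-1}/m!$; see [DGN]. For $t\le1$ it follows that
$$|\kappa_1(H_j)|\le\sqrt t/2,\qquad\kappa_2(H_j)=e^{-t},\qquad|\kappa_m(H_j)|\le(e\,t^{1/6})^m\quad(m\ge3).$$

If a family is free from an algebra containing $\mathcal B$, then it is also free from that algebra over $\mathcal B$. Its $\mathcal B$-valued cumulants are its scalar cumulants multiplied by $\prod_i\tau(b_i)$ [NSS]. So, over $\mathcal D$ or $\mathcal E$, the tuple $H$ converges in the sense of $\Rightarrow$ to a standard family as $t\to0$. It has no mixed cumulants with $\Theta G$, $G$, $G'$ or $Y$.

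**Lemma 5.1.** *There are numbers $\mu_q\in(0,1/q]$ with the following property. If $q\to\infty$ and $0\le\mu\le\mu_q$, then over $\mathcal D$*
$$(\Theta G,\ \mu Y)\Rightarrow(zSz,\ 0),$$
*where $S$ is a standard $n$-tuple.*

*Proof.* The $\Theta G_j$ are free $\mathcal E$-valued semicircular elements with covariance
$$e\longmapsto z\tau(ze)+\vartheta(e),\qquad\vartheta(e)=\sum_{u,v}\omega_{uv}\,p_u\tau(p_ve).$$
This map sends $1$ to $\theta z$, so $\|\Theta G_j\|\le2$.

The row and column sums of $\omega$ vanish, so $\vartheta E_{\mathcal D}=E_{\mathcal D}\vartheta=0$. The norm of $\vartheta$ on $L^2(\mathcal E)$ is $\theta\|\omega\|/q$, which is at most $\gamma:=\sqrt{2/q}$. Define
$$\|e\|_*=\|E_{\mathcal D}e\|+W\|e-E_{\mathcal D}e\|_2 .$$
For $W=W(q)$ large, this norm dominates the operator norm and is submultiplicative. Indeed, $\ker E_{\mathcal D}$ is a $\mathcal D$-bimodule, and for $x,x'\in\ker E_{\mathcal D}$ we have
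$$\|xx'\|_*\le C_q(1+W)\|x\|_2\|x'\|_2\le W^2\|x\|_2\|x'\|_2.$$
Moreover $\|\vartheta(e)\|_*\le\gamma\|e\|_*$. Put $\mu_q=\min(1/q,\sqrt\gamma/\|Y\|_*)$.

We now use an auxiliary algebraic model, in which positivity plays no role. Let $T_1,\dots,T_n$ be formal free $\mathcal E$-valued semicircular variables with covariance $\vartheta$. Their expectation $\mathsf E:\mathcal E\langle T\rangle\to\mathcal E$ is defined by the sum over noncrossing pairings. Adjoin free $\mathcal E\langle T\rangle$-valued semicircular variables $S_j$ with covariance $x\mapsto\tau(\mathsf Ex)1$.

The pairing formula shows that $zSz+T$ has the same $\mathcal E$-valued moments as $\Theta G$. It also shows that $S$ is standard and is free from $\mathcal E\langle T\rangle$ over $\mathcal D$, because its covariance factors through $E_{\mathcal D}\mathsf E$. Hence the $\mathcal D$-valued cumulants of $(\Theta G,\mu Y)$ are those of $(zSz,0)$ plus those of $(T,\mu Y)$.

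Estimate each pairing in the norm $\|\cdot\|_*$. A $\mathcal D$-valued moment of order $m$ of $(T,\mu Y)$, with contractions from $\mathcal D$ inserted, then has norm at most $(2\sqrt\gamma)^m$. By Möbius inversion, the cumulants have norm at most $(32\sqrt\gamma)^m$. Since $\gamma\to0$, the lemma follows. ∎

### 5.2 The noise in the directions $P$ is almost invisible

**Proposition 5.2.** *For every $\alpha>0$ there are $q$ and $c\in(0,1)$ such that*
$$\|E_tPH\|_2\le\alpha\qquad\text{whenever}\qquad r\in I_\varepsilon:=[\varepsilon^2,c\varepsilon]\cup[\varepsilon/c,\,c].$$

*Proof.* Put $Z_j=(V_j-1)/(is)$. Then
$$Z=K+rH+sF,\qquad F_j=\frac{e^{isK_j}-1-isK_j}{is^2}+rH_j\frac{e^{isK_j}-1}{s}.$$
For each $R$, the norm $\|F\|_R$ of $F$ as a power series in $(K,H)$ is bounded uniformly over $s,r\le1$.

If $\|V_j-1\|<1$, then $V_j^*=V_j^{-1}$ is a norm limit of polynomials in $Z_j$. In that case the $L^2$-closure of the algebra generated by $\mathcal D$ and $Z$ contains $W^*(\sigma_t)$. This holds eventually along both sequences considered below.

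*The second interval.* Suppose that, for every $q$, the desired bound fails for some $\varepsilon$ and $r$ with $\varepsilon/\mu_q\le r\le\mu_q$. Let $q\to\infty$, and put $\mu=\varepsilon/r\le\mu_q$. Then $\varepsilon$, $r$ and $s/r$ tend to zero. Over the fixed algebra $\mathcal D$, Section 5.1 gives
$$(\Theta G,\ \mu Y,\ G',\ H)\Rightarrow(zSz,\ 0,\ S',\ S''),$$
with $(S,S',S'')$ standard. The tuple $K$ is linear in this family, with bounded coefficients. Define
$$X=PZ+r^{-1}(1-P)Z .$$
Expanding, we get
$$X=P\Theta G+(1-P)H+b^0\mu Y+\big[\varepsilon PG'+rPH+sPF+(s/r)(1-P)F\big].$$
Lemma 3.1 applies to the bracket. Since $P(zSz)=PS$, we obtain
$$(X,PH)\Rightarrow(PS+(1-P)S'',\ PS'').$$
The algebra generated by $\mathcal D$ and $X$ contains $Z$. So (4.4) and Lemma 3.2, applied to each component of $PH$, give $\|E_tPH\|_2\to0$. This is a contradiction. Hence the bound holds on $[\varepsilon/\mu_q,\mu_q]$ for some $q$, which we now fix.

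*The first interval.* Suppose that the bound fails along a sequence with $r\ge\varepsilon^2$ and $r/\varepsilon\to0$. Then $\varepsilon\to0$ and $s/r\le\varepsilon$. We now work over the fixed algebra $\mathcal E$, where
$$(G,\ G',\ H,\ \varepsilon Y)\Rightarrow(G,\ G',\ S'',\ 0).$$
Again $K$ is linear in this family, with bounded coefficients. Define
$$X=\varepsilon^{-1}P(Z-\Theta G)+r^{-1}(1-P)(Z-\varepsilon b^0Y).$$
Then
$$X=PG'+(1-P)H+\big[(r/\varepsilon)PH+(s/\varepsilon)PF+(s/r)(1-P)F\big].$$
By Lemma 3.1,
$$(G,X,PH)\Rightarrow(G,\ PG'+(1-P)S'',\ PS'').$$
The algebra generated by $\mathcal E$, $G$ and $X$ contains $Z$. So (4.4) and Lemma 3.2, applied to the family $(G,X)$, again give $\|E_tPH\|_2\to0$. This contradiction shows that a sufficiently small $c\le\mu_q$ works on both intervals. ∎

Fix $\alpha>0$ such that $(\sqrt{d-3\lambda}+\alpha)^2\le d-2.9\lambda$, and fix the corresponding $q$ and $c$. From now on, constants may depend on these choices, but not on $\varepsilon$, $t$ or $N$.

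**Proposition 5.3.** *For small $\varepsilon$,*
$$i^*(\sigma_{t_0})\le(5d-5.8\lambda)\log(1/\varepsilon)+C.$$

*Proof.* Let $t\le1$, and put $J=-i\sqrt t\,\xi(t)$. Then $\|J\|_2^2=t\varphi^*(\sigma_t)$, and Lemma 2.1 gives
$$\|J-E_tH\|_2\le\sqrt{nt}.\tag{5.1}$$
By Lemma 2.2, $\Pi_0J=0$ and $\operatorname{Av}_{V_jB_jV_j^*}J_j=0$. We also have $\|V_j-1\|\le C(s+\sqrt t)$, and $1-\Pi\le C(\Pi_0+\Pi_1)$ in the finite-dimensional algebra $\mathcal R$. Therefore
$$\|(1-\Pi)J\|_2\le C(s+\sqrt t)\|J\|_2.\tag{5.2}$$
Since $E_tJ=J$, the estimates (5.1) and (5.2) imply
$$\|J\|_2^2\le|\langle\Pi H,J\rangle|+C(s+\sqrt t)\|J\|_2,$$
and hence
$$\|J\|_2\le\|E_t\Pi H\|_2+C(s+\sqrt t).$$

The centred part of $H_j$ has squared $2$-norm $(1-e^{-t})/t\le1$. So (4.2) gives $\|QH\|_2\le\sqrt{\operatorname{Tr}Q}+C\sqrt t$ for every projection $Q\in\mathcal R$. Use this with $Q=\Pi$ for all $t\le1$. When $r\in I_\varepsilon$, use it instead with $Q=\Pi-P$, together with Proposition 5.2. We obtain
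$$t\varphi^*(\sigma_t)\le d-2.9\lambda\,\mathbf 1_{I_\varepsilon}(r)+C(s+\sqrt t).$$

Now $dt/(2t)=dr/r$, and $I_\varepsilon$ has logarithmic length $2\log(1/\varepsilon)-3\log(1/c)$. Thus
$$\frac12\int_{t_0}^1\varphi^*(\sigma_t)\,dt\le(5d-5.8\lambda)\log(1/\varepsilon)+C.\tag{5.3}$$
The rest of the integral defining $i^*(\sigma_{t_0})$ equals $i^*(\sigma_1)$. By Theorem A and Lemma 2.1, it is at most $\frac n2(\log2+\pi^2)$. ∎

## 6. The upper bound for $\chi_{\rm orb}$

In this section $t=t_0=\rho^2$. Note that $s^2\le\rho=s\varepsilon^2$.

Let $\pi$ be a $*$-homomorphism defined on $\mathcal E$. Call a self-adjoint triple $x=(x_1,x_2,x_3)$ *$\pi$-sparse* if its entries are supported under $\pi(z)$, commute with $\pi(\mathcal D)$, and satisfy
$$\|\pi(p_u)x_l\pi(p_v)\|\le\begin{cases}C_0,&\omega_{uv}=1,\\ C_0\varepsilon,&\omega_{uv}=-1.\end{cases}$$
The constant $C_0$ is fixed in the next lemma. Put
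$$K_j^\pi(x)=\varepsilon\pi(b_j^0Y)+\sum_{l=1}^3\pi(b_j^l)x_l .$$

We first recover the hidden structure inside the algebra generated by the position.

**Lemma 6.1.** *For a suitable constant $C_0$ and all small $\varepsilon$, there are a unital trace-preserving embedding $\pi:\mathcal E\to W^*(\sigma_{t_0})$ and a $\pi$-sparse triple $x$ in $W^*(\sigma_{t_0})$ such that*
$$\big\|V_jaV_j^*-\pi(a)-is[K_j^\pi(x),\pi(a)]\big\|\le C\rho\|a\|\qquad(a\in B_j).$$

*Proof.* All errors in this proof are in operator norm. The $B_j$ generate $\mathcal D$, and $\|V_j-1\|\le Cs$. So the unit ball of $\mathcal D$ lies within $Cs$ of $W^*(\sigma_{t_0})$.

Christensen's theorem [Ch, Theorem 4.3] states that an injective von Neumann algebra whose unit ball lies within $\eta<1/100$ of another von Neumann algebra can be conjugated into it. The conjugating unitary lies in the algebra that the two generate, within $150\eta$ of $1$. Hence there is $h=h^*\in\mathcal M$ with $\|h\|\le Cs$ and
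$$\mathcal D\subset\widetilde M:=e^{ih}W^*(\sigma_{t_0})e^{-ih}.$$
Denote conditional expectation onto $\widetilde M$ by a tilde. It commutes with the action of $\mathcal R$ and with the $\psi_l$.

For a contraction $a\in B_j$,
$$e^{ih}V_jaV_j^*e^{-ih}=a+i[h+sK_j,a]+O(\rho).$$
The left side belongs to $\widetilde M$, so also
$$e^{ih}V_jaV_j^*e^{-ih}=a+i[\tilde h+s\tilde K_j,a]+O(\rho).\tag{6.1}$$
Thus $w_j=h-\tilde h+s(K_j-\tilde K_j)$ commutes with the unit ball of $B_j$ up to $O(\rho)$. Averaging gives $w=\Pi_1w+O(\rho)$. The projection $\Pi$ kills constant tuples and the range of $\Pi_1$, and it fixes $K$ and $\tilde K$. Applying it, we get
$$K-\tilde K=O(\rho/s)=O(\varepsilon^2).\tag{6.2}$$

Since $\psi_0(K)=\varepsilon Y$, it follows that $\tilde Y=Y+O(\varepsilon)$. Note that $\tilde Y\in\mathcal N\cap\widetilde M$. Let $p_u'$ be its spectral projection for $(u-\frac12,u+\frac12)$. Then $p_u'=p_u+O(\varepsilon)$, so $\tau(p'_u)=\tau(p_u)$ for small $\varepsilon$. The identity on $\mathcal D$ and the assignment $p_u\mapsto p_u'$ therefore define a trace-preserving embedding $\pi':\mathcal E\to\widetilde M$.

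Put $x_l'=\psi_l(\tilde K)$ for $l=1,2,3$. By (6.2), $x_l'=\Theta\psi_l(G)+O(\varepsilon)$. So $x'$ is $\pi'$-sparse for a suitable $C_0$. Moreover $\tilde K=K^{\pi'}(x')+O(\varepsilon^2)$.

Conjugating (6.1) by $e^{-i\tilde h}\in\widetilde M$ gives
$$e^{-i\tilde h}e^{ih}V_jaV_j^*e^{-ih}e^{i\tilde h}=a+is[K_j^{\pi'}(x'),a]+O(\rho).$$
Conjugation by $e^{-ih}e^{i\tilde h}$ maps $\widetilde M$ onto $W^*(\sigma_{t_0})$. It carries $\pi'$ and $x'$ to the required $\pi$ and $x$. ∎

**Proposition 6.2.** *For small $\varepsilon$,*
$$-\chi_{\rm orb}(\sigma_{t_0})\ge(5d-5.5\lambda)\log(1/\varepsilon)-C.$$

*Proof.* Choose $*$-homomorphisms $\pi_N:\mathcal E\to M_N$, not necessarily unital, with $\operatorname{tr}\circ\pi_N\to\tau$. As reference matrices for $\chi_{\rm orb}$ we use the $\pi_N(a)$, where $a$ runs over a self-adjoint basis of $B_j$. Distances below are in the normalized $2$-norm, and $N\to\infty$ with $\varepsilon$ fixed.

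*Step 1: the form of a microstate.* For a sufficiently small neighbourhood $\mathcal O$ and large $N$, every microstate is within $C\rho$ of a tuple
$$\Xi(g,x)=\Big(g\big(\pi_N(a)+is[K_j^{\pi_N}(x),\pi_N(a)]\big)g^*\Big)_{j,a},$$
where $g\in U(N)$ and $x$ is $\pi_N$-sparse.

Otherwise, a sequence of exceptions with convergent laws defines a trace-preserving embedding of $W^*(\sigma_{t_0})$ into a matrix ultraproduct. This ultraproduct is a factor. So the embedding of $\mathcal E$ given by Lemma 6.1 is unitarily conjugate to $(\pi_N)$. Lift the conjugating unitary to unitaries, and lift the blocks of the $x_l$ with the same norm bounds and commutation relations. Lemma 6.1 then contradicts the choice of the sequence.

*Step 2: two volume estimates.* The $\eta$-covering number of $U(m)$ in normalized $2$-norm lies between $(C\eta)^{-m^2}$ and $(C/\eta)^{m^2}$, for $0<\eta<1$ [Sz].

For $B=\mathcal D$ or $B_j$, the unitary group of $\pi_N(B)'$ is a product of boundedly many unitary groups. Its dimension is $(\beta(B)+o(1))N^2$. Its $\rho$-neighbourhood in $U(N)$ therefore has Haar measure
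$$\exp\big(N^2[(1-\beta(B))\log\rho+O(1)]\big).$$
This has two consequences.

**(a)** The group $U(N)$ is covered by the $\rho$-neighbourhoods of at most $C^{N^2}\rho^{-(1-\beta(\mathcal D))N^2}$ left cosets of $U(\pi_N(\mathcal D)')$. To see this, take a maximal separated family of cosets.

**(b)** The set of $W\in U(N)$ for which $(W\pi_N(a)W^*)_a$, with $a$ in the basis of $B_j$, lies in a given ball of radius $O(\rho)$ has measure at most $C^{N^2}\rho^{(1-\beta(B_j))N^2}$. Indeed, two such unitaries differ by a unitary that commutes with $\pi_N(B_j)$ up to $O(\rho)$. By averaging and polar decomposition, that unitary is within $O(\rho)$ of $U(\pi_N(B_j)')$.

*Step 3: covering the tuples $\Xi(g,x)$.* By (a), write $g=g_0v+O(\rho)$. Here $g_0$ is one of the coset representatives, and $v$ is a unitary commuting with $\pi_N(\mathcal D)$. To determine $\Xi(g,x)$ up to $O(\rho)$, it suffices to specify $g_0$, the matrix $v\pi_N(Y)v^*$ up to $O(\varepsilon)$, and the matrices $vx_lv^*$ up to $O(\varepsilon^2)$.

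Let $\mathcal N_N$ be the commutant of $\pi_N(M_k)$ in the corner cut by $\pi_N(z)$. It is a full matrix algebra of dimension $(\lambda+o(1))N^2$. Make the following choices in order. The right column bounds $N^{-2}\log(\text{number of choices})$, up to an additive constant.

| Choice | Cost |
|---|---|
| $g_0$ | $(1-\beta(\mathcal D))\log(1/\rho)$ |
| $v\pi_N(z)\in U(\mathcal N_N)$, to within $\varepsilon$ | $\lambda\log(1/\varepsilon)$ |
| $x_1,x_2,x_3$, to within $O(\varepsilon)$ | $\frac32\lambda\log(1/\varepsilon)$ |
| $vx_1v^*,vx_2v^*,vx_3v^*$, to within $\varepsilon^2$ | $3\lambda\log(1/\varepsilon)$ |

The third line uses sparsity: only the blocks with $\omega_{uv}=1$ need to be specified, and these are half of all blocks. In the fourth line, the previous choices have already confined the triple to a Euclidean ball of radius $O(\varepsilon)$ and real dimension $(3\lambda+o(1))N^2$.

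The microstates are therefore covered by at most
$$\exp\Big(N^2\big[(1-\beta(\mathcal D))\log(1/\rho)+5.5\lambda\log(1/\varepsilon)+C\big]\Big)\tag{6.3}$$
balls of radius $C\rho$. Multiply this number by the bounds (b) for $j=1,\dots,n$, and use (4.3). The result is
$$\chi_{\rm orb}(\sigma_{t_0})\le-d\log(1/\rho)+5.5\lambda\log(1/\varepsilon)+C .$$
Since $\rho=\varepsilon^5$, this is the claim. ∎

**Proof of Theorem B.** Choose $B_j\subset A_j$ as in Section 4.1. Extend the position $\sigma$ of Section 4.4 to $\hat\sigma$ by Lemma 2.3. Then $\chi_{\rm orb}(\hat\sigma_{t_0})$ is finite. Propositions 5.3 and 6.2 give
$$-\chi_{\rm orb}(\hat\sigma_{t_0})-i^*(\hat\sigma_{t_0})\ge0.3\,\lambda\log(1/\varepsilon)-C .$$
The right side exceeds $L$ for small $\varepsilon$. ∎

## 7. Proof of Theorem C

We use the same construction with additive noise. Take $\mathcal D=M_2$, so that $k=2$, $z=1$, $\theta=1$ and $\lambda=\beta(\mathcal D)=\frac14$. Take $\mathcal E=M_2\otimes\mathbb C^q$. Let $a_1,a_2$ be two different Pauli matrices, and put $a_j=0$ for $j>2$.

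Define $\mathsf Lh=(i[h,a_j])_j$. Let $\Pi\in\mathcal R$ be the projection onto the orthogonal complement of the range of $\mathsf L$. The kernel of $\mathsf L$ is the range of $\operatorname{Av}_{\mathcal D}$, so
$$d=\operatorname{Tr}\Pi=n-1+\beta(\mathcal D).$$
The projection $\Pi$ commutes with the involution and has rank $4n-3\ge5$ on $M_2^n$. We can therefore define $b^l$, $P$, $K$, $s$, $\rho$ and $t_0$ exactly as in Section 4. Put
$$X(t)=a+sK+\sqrt t\,H,$$
where $H$ is now a standard semicircular tuple, free from everything else. Let $E_t$ be the conditional expectation onto $W^*(X(t))$.

**Lower bound for $\chi^*$.** The conjugate variables of $X(t)$ are $t^{-1/2}J$, where $J=E_tH$ [V2]. Thus $t\Phi^*(X(t))=\|J\|_2^2\le n$, and (5.1) holds trivially.

Testing the conjugate relation on $[X_j(t),f]$ and summing over $j$ gives a telescoping sum. This yields $\sum_j[J_j,X_j(t)]=0$. Hence $\|\mathsf L^*J\|_2\le C(s+\sqrt t)\|J\|_2$, which implies (5.2).

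The proof of Proposition 5.2 applies with $Z=(X(t)-a)/s=K+rH$ and $F=0$. Fix $\alpha$, $q$ and $c$ as before. The derivation of (5.3) used only that proposition, (4.2), (5.1) and (5.2). So (5.3) holds with $\Phi^*(X(t))$ in place of $\varphi^*(\sigma_t)$.

By definition,
$$\chi^*(X(t_0))=\frac12\int_0^\infty\Big(\frac n{1+t}-\Phi^*(X(t_0+t))\Big)dt+\frac n2\log(2\pi e).$$
Using $\Phi^*(X(t))\le n/t$ for $t\ge1$, we obtain
$$\chi^*(X(t_0))\ge-(5d-5.8\lambda)\log(1/\varepsilon)-C.\tag{7.1}$$
Also $\chi^*<\infty$ for every bounded tuple [V2].

**Upper bound for $\chi$.** Since $X(t_0)=a+O(s)$, we can choose $h$ and $\widetilde M$ as in Lemma 6.1. Then
$$e^{ih}X(t_0)e^{-ih}=a+\mathsf Lh+sK+O(\rho).$$
Subtract the conditional expectation onto $\widetilde M$, and apply $\Pi$. This gives (6.2). The rest of that proof yields $\pi$ and a $\pi$-sparse triple $x$ in $W^*(X(t_0))$ with
$$X(t_0)=\pi(a)+sK^\pi(x)+O(\rho).$$

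Steps 1 and 3 of Proposition 6.2 now apply to $\Xi(g,x)=g(\pi_N(a)+sK^{\pi_N}(x))g^*$. For any operator-norm cutoff, they cover all sufficiently accurate microstates by the number (6.3) of balls of radius $C\rho$. The constant $C$ does not depend on the cutoff. In the normalization defining $\chi$, each such ball has logarithmic volume at most $n\log\rho+C$. Therefore
$$\chi(X(t_0))\le-(5d-5.5\lambda)\log(1/\varepsilon)+C.\tag{7.2}$$

**Finiteness.** The tuple $X(0)$ is embeddable. Add $\rho$ times an independent GUE tuple to matrix approximations of $X(0)$. For a sufficiently large cutoff, the result is a microstate for $X(t_0)$ with probability tending to one. The supremum bound on the Gaussian density then gives $\chi(X(t_0))\ge n\log\rho-C>-\infty$.

By (7.1) and (7.2),
$$\chi^*(X(t_0))-\chi(X(t_0))\ge0.3\,\lambda\log(1/\varepsilon)-C,$$
which exceeds $L$ for small $\varepsilon$. ∎
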